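# The norm-continuous unitary representations of the unitary group of a C\*-algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every unital C\*-algebra $A$, we classify the norm-continuous irreducible and factor representations of the identity component $U_0(A)$ of its unitary group in terms of representations of mixed tensor powers of $A$. We determine exactly which of their norm-closed momentum sets have extreme points, and show that these sets separate the irreducible representations if and only if $A$ is of type I.

## 1. Introduction

Throughout, $A$ is a unital C\*-algebra, not necessarily separable. A unitary representation $\pi$ of $U_0(A)$ is *bounded* if it is norm-continuous. In that case $\pi(e^{ia})=e^{i\rho(a)}$ for $a=a^*$, where $\rho:A\to B(H)$ is a *Lie representation*: a bounded linear map preserving adjoints and commutators. The *norm-closed momentum set* $I^{\mathbf n}_\pi\subset A^*_{sa}$ is the norm-closed convex hull of the functionals $\langle\rho(\cdot)v,v\rangle$ with $\|v\|=1$.

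### Previous results

Beltiţă and Neeb [BN12], following Paterson (see [Pa]), asked for a description of the bounded irreducible representations of $U(A)$ in terms of algebra representations. To an irreducible representation $\sigma$ of $A$ and a finitely supported integral weight $\lambda$, they attached an irreducible representation $\sigma_\lambda$ of $U(A)$. Their main theorem says that the extreme points of $I^{\mathbf n}_{\sigma_\lambda}$ form one coadjoint orbit, and that for fixed $\sigma$ these sets distinguish the $\sigma_\lambda$.

For general $A$, the strongest later results I know are in [BN15, BN16]. They treat representations that extend to the multiplicative semigroup of the unit ball. Such representations are reduced to symmetric tensor powers, which are analysed through $A^{\otimes n}\rtimes S_n$. The paper [BN16] also shows that the $\sigma_\lambda$ rarely exhaust the unitary dual, and extends the Schur–Weyl duality for II$_1$ factors of [EI, Nes].

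Classifications without an extension hypothesis were known for special algebras. These include:

- the compact operators, and separable representations for $B(\ell^2)$ (Kirillov, Olshanski, Pickrell; see [Ne]);
- $M_n(C(X))$ [NS] (see also [JN]) and the Toeplitz algebra [BN12];
- finite factor representations for simple AF algebras and related algebras [EI].

We treat all bounded representations, with no hypothesis on $A$. Representations that are only strongly continuous are not considered.

### The construction

Fix $p,q\ge0$ and put
$$d=p+q,\quad I_+=\{1,\dots,p\},\quad I_-=\{p+1,\dots,d\},\quad \Gamma=S_p\times S_q.$$
Set $\omega_i=\pm1$ for $i\in I_\pm$. A *$(p,q)$-module* over $A$ is a Hilbert space $K$ with:

- unital \*-homomorphisms $\alpha_i:A\to B(K)$ for $i\in I_+$ and unital \*-antihomomorphisms $\alpha_i$ for $i\in I_-$, with mutually commuting ranges;
- a unitary representation $V$ of $\Gamma$ satisfying $V_\gamma\alpha_i(a)V_\gamma^*=\alpha_{\gamma(i)}(a)$.

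Equivalently, $K$ is a unital representation of
$$C_{p,q}(A)=\big(A^{\otimes_{\max}p}\otimes_{\max}(A^{op})^{\otimes_{\max}q}\big)\rtimes\Gamma .$$
Call $K$ *regular* if no $\alpha_i(A)$ has a nonzero finite-dimensional invariant subspace.

Extend the $\alpha_i$ normally to $A^{**}$. Unitaries act on $K$ by $\Pi_K(u)=\prod_i\alpha_i(u^{\omega_i})$, with Lie representation $\rho_K=\sum_i\omega_i\alpha_i$. For projections $e\in A^{**}$ put
$$Q_e=\prod_{i\in I_+}\alpha_i(e)\prod_{i\in I_-}\alpha_i(1-e),\qquad T(K)=\overline{\operatorname{span}}\,\bigcup_e Q_eK^\Gamma .$$
Both $Q_e$ and $\Pi_K$ commute with $V$, and $\Pi_K(u)Q_e\Pi_K(u)^*=Q_{ueu^*}$. Thus $T(K)\subset K^\Gamma$ is a bounded representation of $U(A)$.

This is an analogue of Weyl's traceless tensors. For example, the $(1,1)$-module $L^2(M)$ of a II$_1$ factor gives $L^2(M)\ominus\mathbb C1$.

Finally, a *matrix representation* is a finite, possibly empty, tensor product $F=\bigotimes_l(\sigma_l)_{\lambda_l}$. Here the $\sigma_l$ are pairwise inequivalent finite-dimensional irreducible representations of $A$, and $\lambda_l$ is a nonempty partition with fewer than $\dim\sigma_l$ parts.

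### New results

**Theorem A (classification).**

1. Up to unitary equivalence, the bounded factor representations of $U_0(A)$ are exactly
$$\pi=\chi\otimes F\otimes T(K),$$
where $\chi:U_0(A)\to\mathbb T$ is a continuous character, $F$ is a matrix representation, and $K\neq0$ is a regular factorial $(p,q)$-module.
2. The class of $\pi$ determines $\chi$, $(p,q)$, and the unitary equivalence classes of $F$ and $K$.
3. The commutants of $\pi$ and of the module $K$ are isomorphic. In particular, $\pi$ is irreducible if and only if $K$ is.
4. If $A$ has no tracial state, then $K\mapsto K^\Gamma$ is a bijection from $\bigsqcup_{p,q\ge0}\widehat{C_{p,q}(A)}$ onto the classes of bounded irreducible representations of $U_0(A)$.

Part 4 applies, for example, to the Cuntz algebras, the Calkin algebra and $B(\ell^2)$, including representations on nonseparable spaces.

Call a representation *elementary* if it is equivalent to $\chi\otimes(\sigma_1)_{\lambda_1}\otimes\dots\otimes(\sigma_n)_{\lambda_n}$, with pairwise inequivalent irreducible $\sigma_l$ of any dimensions. It is irreducible, because the $\sigma_l$ live on distinct direct summands of $A^{**}$.

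**Theorem B (momentum sets).**

1. For a bounded factor representation $\pi$ of $U_0(A)$, the set $I^{\mathbf n}_\pi$ has an extreme point if and only if $\pi$ is a multiple of an elementary representation.
2. In that case the extreme points form one coadjoint orbit. Moreover, $I^{\mathbf n}_\pi$ determines $\pi$ up to multiplicity among all bounded factor representations.
3. The following are equivalent: (i) $A$ is of type I; (ii) every bounded irreducible representation of $U_0(A)$ is elementary; (iii) norm-closed momentum sets separate the bounded irreducible representations of $U_0(A)$.

Write $\|\rho\|$ for the norm of $\rho$ on self-adjoint elements.

**Theorem C (arbitrary representations).** Let $\rho:A\to B(H)$ be any Lie representation, and let $n=\lfloor\|\rho\|\rfloor$. There are a Hilbert space $L\supset H$ and the following maps $A\to B(L)$, with mutually commuting ranges:

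- a bounded linear \*-preserving map $\tau$ with commutative range and $\tau(ab)=\tau(ba)$;
- \*-homomorphisms $\phi_1,\dots,\phi_n$ and \*-antihomomorphisms $\psi_1,\dots,\psi_n$, with $\phi_j(1)\psi_j(1)=0$;

such that $\rho$ is a subrepresentation of $\tau+\sum_{j=1}^n(\phi_j-\psi_j)$. The number $n$ cannot be lowered in general.

### Method and quoted facts

We write a summand of $A^{**}$ as $M_k(B)$, with $k$ large compared with $\|\rho\|$, and recover $K$ from one weight space. This adapts the classical Schur functor [Gr]; see [MNS, GK] for algebraic relatives over noncommutative rings. The use of crossed products follows [BN16], and Lemma 1 is in the spirit of [NS, JN].

Besides standard operator algebra theory, we use two facts.

**(F1)** [BN12, §2; Ne] If $\dim\mathcal H=\infty$, then $\mathcal H^{\otimes p}\otimes\overline{\mathcal H}^{\otimes q}$ is a finite direct sum of products of Schur functors $S_\mu(\mathcal H)\otimes S_\nu(\overline{\mathcal H})$. These are irreducible highest weight representations of $U(\mathcal H)$.

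**(F2)** [BN12, §3; classical in finite dimensions] For the representation of $U(\mathcal H)$ with highest weight $\lambda$, the extreme points of the norm-closed momentum set are the functionals $\operatorname{Tr}(D\,\cdot)$, with $D$ unitarily equivalent to $\operatorname{diag}(\lambda)$.

## 2. Reduction to finitely many factors

A Lie representation $\rho$ of $A$ extends to a normal (weak\*-continuous) map on $A^{**}$, with the same norm and the same intertwiners. The extension is a Lie representation, because multiplication is separately weak\*-continuous. Exponentiating commutators gives
$$e^{i\rho(h)}\rho(x)e^{-i\rho(h)}=\rho(e^{ih}xe^{-ih}).\tag{1}$$
We write $N$ for the von Neumann algebra generated by the range of $\rho$, and call $\rho$ *factorial* if $N$ is a factor.

A nonzero element of a factor and a nonzero element of its commutant have nonzero product. Hence nonzero projections taken from finitely many commuting factors have nonzero product. Applying this to spectral projections gives
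$$\max\operatorname{spec}\sum_l x_l=\sum_l\max\operatorname{spec}x_l\tag{2}$$
for self-adjoint elements $x_l$ of mutually commuting factors.

**Lemma 1.** If $\rho$ is factorial, there are finitely many minimal central projections $z_1,\dots,z_n\in A^{**}$ such that $\rho$ is factorial and nonscalar on each $z_lA^{**}$, and scalar on $(1-\sum_l z_l)A^{**}$.

We call the factors $z_lA^{**}$ the *supports* of $\rho$.

*Proof.* For a central projection $z$, put $N_z=\rho(zA^{**})''$. The algebras $N_z$ and $N_{1-z}$ commute and generate $N$, so $N_z$ is a factor. Call $z$ *active* if $N_z\ne\mathbb C$.

If $z$ is active, then $N_z$ is nonabelian. So $\rho([e,x])\ne0$ for some projection $e$ and some self-adjoint $x$ in $zA^{**}$. For $y=ex(1-e)$ we have $[e,x]=y-y^*$, hence $\rho(y)\ne0$. Since $[\rho(e),\rho(y)]=\rho(y)$, we get $\|\rho(e)\|\ge\frac12$. Thus $\max\operatorname{spec}\rho(h)\ge\frac12$ for $h=e$ or $h=-e$. By (2), there are at most $2\|\rho\|$ mutually orthogonal active projections.

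Let $z_0$ be the sum of a maximal orthogonal family of inactive central projections. It is inactive by normality. Every nonzero central projection below $1-z_0$ is active, so $(1-z_0)A^{**}$ has finite-dimensional centre. ∎

## 3. The weight space

In this section $M=M_k(B)$ for a von Neumann algebra $B$, with matrix units $E_{rs}$, and $k\ge2d+2$. Put $I_0=\{d+1,\dots,k\}$. Extend $\omega$ by zero on $I_0$ to a vector in $\mathbb Z^k$. Let $\varepsilon_r$ be the standard basis of $\mathbb Z^k$.

For $t\in\mathbb R$, say that a Lie representation $\rho$ of $M$ has *class $(t;p,q)$* if $H$ is the orthogonal sum of the weight spaces
$$H_\nu=\{v:\rho(E_{rr})v=(t+\nu_r)v\text{ for all }r\},$$
taken over $\nu\in\mathbb Z^k$ with $\sum\nu_r=p-q$ and $\sum|\nu_r|\le d$.

Assume this from now on. On $M_k(\mathbb C)$, the Lie representation $\rho-t\operatorname{Tr}$ has integral weights. It therefore integrates to a unitary representation $R:U(k)\to N$, and $R(g)\rho(x)R(g)^*=\rho(gxg^*)$. We identify permutations with permutation matrices.

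Call $\nu$ *top* if $\sum|\nu_r|=d$. Put $W=H_\omega$, and let $P\in N$ be the projection onto $W$.

**Lemma 2.** If some top weight occurs, then $W\neq0$.

*Proof.* The weights are permutation invariant. By $\mathfrak{sl}_2$-theory, if $\nu$ occurs and $\nu_r>\nu_s$, then $\nu-\varepsilon_r+\varepsilon_s$ occurs. Since $k>d$, a zero coordinate is always available. We can therefore spread out a top weight until all its nonzero entries are $\pm1$. ∎

The operator $\rho(bE_{rs})$ maps $H_\nu$ into $H_{\nu+\varepsilon_r-\varepsilon_s}$. Consequently
$$\rho(bE_{rs})H_\nu=0\quad\text{if $\nu$ is top, }r\ne s,\text{ and }\nu_r\ge0\ge\nu_s.\tag{3}$$
Taking the commutator of $bE_{rs}$ and $cE_{sr}$ gives
$$\rho(bcE_{rr})=\rho(cbE_{ss})\text{ on }H_\nu\quad\text{if $\nu$ is top, }r\ne s,\text{ and }\nu_r=\nu_s=0.\tag{4}$$

For $b\in B$, $i\le d$ and $\gamma\in\Gamma$, define operators on $W$ by
$$\theta(b)=\rho(bE_{kk})|_W,\qquad \beta_i(b)=\omega_i\big(\rho(bE_{ii})|_W-\theta(b)\big),\qquad v_\gamma=R(\gamma)|_W .$$

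**Lemma 3.** The map $\theta$ is tracial. Its values commute with each other and with all $\beta_i(b)$ and $v_\gamma$. Moreover, $(W,\beta_i,v)$ is a $(p,q)$-module over $B$.

*Proof.* By (3) and (4), we have $\theta(bc)=\theta(cb)$ and
$$\rho(bE_{rs})|_W=\delta_{rs}\theta(b)\qquad(r,s\in I_0).\tag{5}$$
Different diagonal corners of $M$ commute, and $\theta$ can be computed in either of the last two corners. This gives all the commutation relations among $\theta$ and the $\beta_i$. Conjugation by $R(\gamma)$ permutes the corners, so it fixes $\theta$ and sends $\beta_i$ to $\beta_{\gamma(i)}$. Each $\beta_i$ is unital and \*-preserving. It remains to prove multiplicativity.

For $r\in I_0$ put
$$Y_{i,r}(b)=\begin{cases}\rho(bE_{ri}),&i\in I_+,\\-\rho(bE_{ir}),&i\in I_-.\end{cases}$$
Let $X(b)=Y_{i,r}(b)|_W$. It maps $W$ into $H_{(i\,r)\omega}$. By (3), $Y_{i,r}(b)^*$ kills $W$. Hence $X(b)^*X(c)=[Y_{i,r}(b)^*,Y_{i,r}(c)]|_W$. Since $\theta$ is tracial, this says
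$$X(b)^*X(c)=\begin{cases}\beta_i(b^*c),&i\in I_+,\\ \beta_i(cb^*),&i\in I_-.\end{cases}\tag{6}$$

Consider the copy of $U(2)$ in the coordinates $i,r$. A nonzero $w\in W$ has weight $(\omega_i,0)$ and is killed by $Y_{i,r}(1)^*$. So it generates the standard representation if $i\in I_+$, and its conjugate if $i\in I_-$. In both cases $X(1)w=R((i\,r))w$.

Thus $X(1)$ is a unitary from $W$ *onto* $H_{(i\,r)\omega}$. Taking $b=1$ in (6) now yields
$$Y_{i,r}(c)|_W=Y_{i,r}(1)\beta_i(c)=R((i\,r))\beta_i(c).\tag{7}$$
Therefore $X(b)^*X(c)=\beta_i(b)^*\beta_i(c)$. Comparison with (6) finishes the proof. ∎

**Lemma 4.** The von Neumann algebra $PNP$ on $W$ is generated by the operators $\theta(b)$, $\beta_i(b)$ and $v_\gamma$.

*Proof.* Let $\mathcal D\subset PNP$ be the unital \*-algebra they generate. Put $J_\pm=d+I_\pm\subset I_0$. Let $J_0$ be the complement of $J_+\cup J_-$ in $\{1,\dots,k\}$; it contains $k$.

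The operators $Y_{i,r}(b)$ with $(i,r)\in(I_+\times J_+)\cup(I_-\times J_-)$ commute. Indeed, the underlying matrices have rows in $J_+\cup I_-$ and columns in the disjoint set $I_+\cup J_-$.

For a map $f$ on $\{1,\dots,d\}$ with $f(I_\pm)\subset J_\pm$, put
$$Z_f=\prod_{i\le d}Y_{i,f(i)}(1)\Big|_W,\qquad \mathcal Z=\sum_f Z_f\mathcal D\subset B(W,H).$$
The range of $Z_f$ has the top weight $\nu(f)=\sum_i\omega_i\varepsilon_{f(i)}$.

Let $h$ take the values $1,0,-1$ on $J_+,J_0,J_-$. Write $M=\mathfrak n_-\oplus\mathfrak l\oplus\mathfrak n_+$, where the three Lie subalgebras are spanned by the $bE_{rs}$ with $h(r)-h(s)$ negative, zero and positive, respectively. By (3),
$$\rho(\mathfrak n_+)\mathcal Z=0,\qquad Z_f^*\rho(\mathfrak n_-)=0.\tag{8}$$

We claim that $\rho(\mathfrak l)\mathcal Z\subset\mathcal Z$. Write $f[i\mapsto r]$ for $f$ with its value at $i$ replaced by $r$. For $r,s\in J_\pm$, commute $\rho(bE_{rs})$ through the product defining $Z_f$. Move each resulting factor $Y(b)$ to the right, and apply (5) and (7). This gives
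$$\rho(bE_{rs})Z_f=\delta_{rs}Z_f\theta(b)+\sum_{i:f(i)=s}Z_{f[i\mapsto r]}\beta_i(b)\qquad(r,s\in J_+),$$
$$\rho(bE_{rs})Z_f=\delta_{rs}Z_f\theta(b)-\sum_{i:f(i)=r}Z_{f[i\mapsto s]}\beta_i(b)\qquad(r,s\in J_-).$$
For $r,s\in J_0$, formulas (3) and (4) give $\rho(bE_{rs})Z_f=\delta_{rs}\rho(bE_{kk})Z_f=\delta_{rs}Z_f\theta(b)$. This proves the claim.

Let $\mathcal U$ be the unital algebra generated by $\rho(M)$, and let $f_0(i)=d+i$. By the Poincaré–Birkhoff–Witt theorem, $\mathcal U$ is spanned by products ordered as $\mathfrak n_-,\mathfrak l,\mathfrak n_+$. The claim and (8) imply
$$Z_{f_0}^*\,\mathcal U\,Z_{f_0}\subset\sum_fZ_{f_0}^*Z_f\,\mathcal D .$$

If $f$ is not injective, then $\nu(f)\ne\nu(f_0)$, so $Z_{f_0}^*Z_f=0$. Otherwise $f=f_0\circ\gamma$ for some $\gamma\in\Gamma$. The transpositions $(i\ f(i))$ are then disjoint, so (7) gives $Z_f=R(g_f)|_W$, where $g_f$ is their product. The permutation $g_{f_0}^{-1}g_f$ is the product of $\gamma$ and a permutation of $I_0$. The latter acts trivially on $W$, by (5) and $\theta(1)=t$. Hence $Z_{f_0}^*Z_f=v_\gamma$.

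We have shown that $PR(g_{f_0})^*\,\mathcal U\,R(g_{f_0})P\subset\mathcal D$. Since $R(g_{f_0})$ normalizes $\mathcal U$, we get $P\mathcal UP\subset\mathcal D$. Finally, $\mathcal U$ is weakly dense in $N$. ∎

**Corollary 5.** Let $\rho,\rho'$ have class $(t;p,q)$ and be generated by $W,W'$. Restriction is a bijection from the intertwiners $H\to H'$ onto the operators $W\to W'$ that intertwine $\theta$, the $\beta_i$ and $v$. It preserves products and adjoints.

*Proof.* For $\rho\oplus\rho'$, the projection $P$ has central support $1$ in $N$. So restriction is a \*-isomorphism $N'\to(PNP)'$. Apply Lemma 4 and take off-diagonal corners. ∎

## 4. The classification

Let $M\ne0$ be a finite direct sum of infinite-dimensional factors. For every $k$ we can write $M=M_k(B)$. We always take $k$ even and at least $2d+2$. Modules over $M$ and $B$ are assumed normal.

Let $K$ be a $(p,q)$-module over $M$. The commuting matrix algebras $\alpha_i(M_k(\mathbb C))$ give a factorization $K=K_0\otimes(\mathbb C^k)^{\otimes d}$ in which
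$$\alpha_i(bE_{rs})=\begin{cases}\alpha_i^0(b)\otimes E_{rs}^{(i)},&i\in I_+,\\ \alpha_i^0(b)\otimes E_{sr}^{(i)},&i\in I_-,\end{cases}\qquad V_\gamma=V^0_\gamma\otimes\Sigma_\gamma .\tag{9}$$
Here $\Sigma_\gamma$ moves tensor factor $i$ to position $\gamma(i)$. Indeed, $\alpha_i(B)$ and $V_\gamma(1\otimes\Sigma_\gamma)^*$ commute with all these matrix algebras.

Thus $K_0$ is a $(p,q)$-module over $B$. Conversely, (9) defines $K$ from any such $K_0$. The module maps $K\to K'$ are exactly the operators $x\otimes1$, with $x:K_0\to K_0'$ a module map.

**Lemma 6.** The representation $T(K)$ has class $(0;p,q)$ and is generated by its weight space $W$. On this space $\theta=0$, and the module $W$ is naturally isomorphic to $K_0$.

*Proof.* The case $d=0$ is trivial, so let $d\geq1$. By (9), $K^\Gamma$ has class $(0;p,q)$.

Let $\xi=e_1\otimes\dots\otimes e_d$. The basis tensors of weight $\omega$ are exactly the $\Sigma_\gamma\xi$. Therefore
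$$\iota w=|\Gamma|^{-1/2}\sum_\gamma V_\gamma(w\otimes\xi)$$
defines a unitary from $K_0$ onto $W:=(K^\Gamma)_\omega$. Formula (9) gives $\theta=0$ and $\beta_i(b)\iota=\iota\alpha_i^0(b)$. Also $V_\gamma R(\gamma)(w\otimes\xi)=V_\gamma^0w\otimes\xi$, so $v_\gamma\iota=\iota V_\gamma^0$.

Taking $e=\sum_{i\in I_+}E_{ii}$ shows that $W\subset T(K)$. Let $L$ be the orthogonal complement in $K^\Gamma$ of the subrepresentation generated by $W$. It remains to prove $Q_eL=0$ for every projection $e\in M$.

The operator $Q_e$ is the spectral projection of $\rho_K(e)$ for the eigenvalue $p$, so it preserves $L$. By Lemma 2, $L$ has no top weights. For $g=\sum_{r\le k/2}E_{rr}$, the range of $Q_g$ is a sum of top weight spaces. Hence $Q_gL=0$. All projections $g$ with $g\sim1-g$ are unitarily conjugate in $M$, so $Q_gL=0$ for all of them.

Now let $e$ be arbitrary. In each factor summand of $M$, refine the partition $(e,1-e)$ as follows.

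- In a II$_1$ factor, split both projections into finitely many pieces of trace at most $1/(2d)$.
- In an infinite factor, one of the two projections is equivalent to $1$. Split it into $d+2$ pieces equivalent to $1$.

Then $Q_e$ is a finite sum of projections $\prod_i\alpha_i(c_i)$, where the $c_i$ are pieces with $c_i\le e$ on $I_+$ and $c_i\le1-e$ on $I_-$.

For each such term there is a projection $g\sim1-g$ with $c_i\le g$ on $I_+$ and $c_i\le1-g$ on $I_-$. In a finite summand this follows from the trace bound. In an infinite summand, put one unused piece equivalent to $1$ on each side. The term is dominated by $Q_g$, so it kills $L$. ∎

A *trace* will mean a bounded self-adjoint tracial functional, not necessarily positive.

**Proposition 7.**

(a) For $(p,q)$-modules $K,K'$ over $M$, restriction is a bijection from module maps $K\to K'$ onto intertwiners $T(K)\to T(K')$. It preserves products and adjoints.

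(b) Every normal factorial Lie representation of $M$ is equivalent to $\tau+\rho_K|_{T(K)}$, with $\tau$ a normal trace and $K\neq0$ a factorial $(p,q)$-module.

(c) The representation determines $\tau$, $p$, $q$ and the class of $K$.

*Proof.* Part (a) follows from Lemma 6 and Corollary 5.

(b) Choose an even $k\ge4\|\rho\|+2$. By (1), the unitaries $e^{2\pi i\rho(E_{rr})}$ are central in $N$ and mutually conjugate. So they all equal one scalar $e^{2\pi it}$, with $|t|\le\frac12$. Thus $H$ is a finite sum of weight spaces $H_\nu$ with $\nu\in\mathbb Z^k$.

Evaluating $\rho$ on the elements $\sum_r\pm E_{rr}$ shows that every occurring weight satisfies
$$\sum_r|\nu_r|\le2\sum_r|t+\nu_r|\le2\|\rho\| .$$
Choose an occurring weight with $\sum|\nu_r|$ maximal. Let $p$ and $q$ be the sums of its positive and negative parts. Since $\rho(1)$ is scalar, all weights have sum $p-q$. Hence $\rho$ has class $(t;p,q)$ and $k\ge2d+2$.

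By Lemma 2, $W\ne0$. It generates $H$, because $N$ is a factor. By Lemmas 3 and 4, $\theta(B)$ is central in the factor $PNP$. So $\theta$ is scalar, and $\tau((b_{rs}))=\sum_r\theta(b_{rr})$ is a normal trace on $M$.

The representation $\rho-\tau$ has class $(0;p,q)$ and the same module $W$, and its map $\theta$ is zero. Define $K$ by (9) with $K_0=W$. Lemma 6 and Corollary 5 give $\rho-\tau\cong\rho_K|_{T(K)}$. By (a), $K$ is factorial.

(c) Suppose $(\tau,K)$ and $(\tau',K')$ give equivalent representations. Choose $k$ large enough for both modules, and so large that $t=\tau(1)/k$ and $t'=\tau'(1)/k$ lie in $(-\frac12,\frac12)$.

The spectrum of $\rho(E_{11})$ lies in both $t+\mathbb Z$ and $t'+\mathbb Z$, so $t=t'$. The weights then determine $p-q=\sum\nu_r$ and $p+q=\max_\nu\sum|\nu_r|$. On $W$, the operator $\rho(bE_{kk})$ is the scalar $\tau(bE_{kk})$, and these values determine the trace $\tau$. So $\tau=\tau'$, and (a) gives $K\cong K'$. ∎

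### Proof of Theorem A

Let $K$ be a regular factorial module over $A$. For each central projection $z\in A^{**}$, the operator $\sum_i\alpha_i(z)$ is central in the von Neumann algebra generated by the module. It is therefore one of the integers $0,\dots,d$. By normality, the $\alpha_i$ factor through a direct summand $M$ of $A^{**}$ that is a finite sum of factors. Regularity says that these factors can be taken infinite-dimensional. (If $M=0$, then $p=q=0$ and $T(K)=K$ is just a multiplicity space.)

A matrix representation $F$ is irreducible and lives on the complementary summand $M^\flat$ of $A^{**}$. The commutant of $\chi\otimes F\otimes T(K)$ is thus isomorphic to that of $T(K)$. Proposition 7(a) proves part 3 and shows that all the listed representations are factorial.

Conversely, let $\rho$ be any factorial Lie representation of $A$. Let $M$ be the sum of its infinite-dimensional supports. On each finite-dimensional support $M_m(\mathbb C)$, the representation is a multiple of an irreducible one. The latter is a real multiple of $\operatorname{Tr}$ plus the representation given by a nonempty partition with fewer than $m$ parts.

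So $\rho|_{M^\flat}$ is a trace plus a multiple of the derivative $\rho_F$ of a matrix representation. The summand $M$ acts factorially on the multiplicity space. Proposition 7(b) gives
$$\rho\cong\tau+\rho_F\otimes1+1\otimes\rho_K|_{T(K)}\tag{10}$$
for a trace $\tau$ and a regular factorial module $K$.

Suppose $\rho$ comes from $\pi$, and put $\pi_1=F\otimes T(K)$. Then $\pi(u)\pi_1(u)^*$ is scalar on exponentials, hence on all of $U_0(A)$. It is a continuous character $\chi$, with $\chi(e^{ia})=e^{i\tau(a)}$. This proves part 1.

For part 2, compare two presentations (10), choosing $M$ large enough for both modules. The restriction to $M^\flat$ determines the irreducible representation $\tau+\rho_F$ of $M^\flat$. Its supports determine the $\sigma_l$, and its restrictions to traceless matrices determine the $\lambda_l$. Thus $F$ and $\tau|_{M^\flat}$ are determined. Now apply Proposition 7(c) to the multiplicity spaces.

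For part 4, suppose $A$ has no tracial state. Then it has no nonzero trace and no finite-dimensional representation. So $\chi$ and $F$ are trivial, and every module is regular. Moreover, $A^{**}$ is properly infinite, so it contains a normal unital copy of $B(\ell^2)$.

Under this copy, $K$ is a multiple of $(\ell^2)^{\otimes p}\otimes(\overline{\ell^2})^{\otimes q}$. If $e\in B(\ell^2)$ has infinite rank and corank, then $Q_e$ is nonzero on each irreducible summand in (F1). The ranges of its conjugates therefore span a dense subspace of $K$. Hence $T(K)=K^\Gamma$. ∎

## 5. Momentum sets

By the Hahn–Banach theorem, $I^{\mathbf n}_\pi$ is determined by its support function on $A^{**}_{sa}$. This function is $a\mapsto\max\operatorname{spec}\rho(a)$.

Let $\rho$ be factorial, with supports $M_1,\dots,M_n$. Let $\rho_0$ be its scalar restriction to the remaining summand, and let $\Omega_l\subset(M_l)_*$ be the norm-closed momentum set of $\rho|_{M_l}$. By (2), the support function is additive over these summands. Therefore
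$$I^{\mathbf n}_\pi=\{\rho_0\}\times\Omega_1\times\dots\times\Omega_n.\tag{11}$$

**Lemma 8.** Let $M$ be a factor not of type I, with normal state space $S$. Let $K\ne0$ be a normal $(p,q)$-module over $M$. The norm-closed momentum set of $T(K)$ is
$$pS-qS=\{\varphi\in M_*:\varphi=\varphi^*,\ \varphi(1)=p-q,\ \|\varphi\|\le p+q\}.$$
If $p+q>0$, this set has no extreme points.

*Proof.* The inclusion from left to right is clear. If $\varphi$ lies in the right-hand side, its Jordan parts have norms $p-r$ and $q-r$ for some $r\ge0$. Adding $r$ times a normal state to both parts gives the reverse inclusion. So $pS-qS$ is closed and convex. Its support function is $p\max\operatorname{spec}a-q\min\operatorname{spec}a$.

This number is clearly an upper bound for $\rho_K(a)$. By norm density, it suffices to show that it is attained on $T(K)$ when $a$ is nonscalar with finite spectrum.

Let $e$ and $f$ be the spectral projections of $a$ for its largest and smallest eigenvalues. Since $M$ has no minimal projections, there are mutually orthogonal nonzero projections $c_i$, with $c_i\le e$ on $I_+$ and $c_i\le f$ on $I_-$. The product $c=\prod_i\alpha_i(c_i)$ is nonzero, because the $\alpha_i(M)$ are commuting factors. Its $\Gamma$-conjugates are mutually orthogonal.

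For $0\neq w\in cK$, the vector $\sum_\gamma V_\gamma w$ is therefore nonzero. It lies in $Q_eK^\Gamma$ and is an eigenvector of $\rho_K(a)$ with the required eigenvalue.

Finally, $M$ has no normal pure state. So every element of $S$ is a proper convex combination of two distinct elements of $S$. The same then holds in $pS-qS$ if $p+q>0$. ∎

### Proof of Theorem B

*Part 1.* Suppose $M_l$ is not of type I. Then $\Omega_l$ has no extreme point, by Proposition 7(b) and Lemma 8. Here $p+q>0$, because $\rho|_{M_l}$ is nonscalar.

Suppose instead that $M_l=B(\mathcal H_l)$. Up to adding a trace, $\rho|_{M_l}$ is a multiple of a highest weight representation. This is classical in finite dimensions. In infinite dimensions it follows from Proposition 7(b) and (F1), since under the $\alpha_i$ every normal $(p,q)$-module is a multiple of $\mathcal H_l^{\otimes p}\otimes\overline{\mathcal H_l}^{\otimes q}$.

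By (F2), the extreme points of $\Omega_l$ then form the unitary orbit of a finite-rank self-adjoint operator $D_l$. This orbit determines $\rho|_{M_l}$ up to multiplicity.

By (11), $I^{\mathbf n}_\pi$ has an extreme point exactly when all supports are of type I. In that case the algebras $\rho(M_l)''$ are commuting type I factors, so $\pi$ is a multiple of an elementary representation. Conversely, the supports of an elementary representation are of type I.

*Part 2.* The extreme points are the tuples $(\rho_0,u_1D_1u_1^*,\dots,u_nD_nu_n^*)$. We may take $u_l=e^{ih_l}$ with $h_l$ self-adjoint of finite rank.

Let $\sigma_l$ be the representation of $A$ on $\mathcal H_l$. These are pairwise inequivalent and irreducible. Kadison's transitivity theorem [Di, §2.8] gives one self-adjoint $h\in A$ such that $\sigma_l(h)=h_l$ on the ranges of $h_l$ and $D_l$, for every $l$. Then $e^{ih}$ conjugates each $D_l$ to $u_lD_lu_l^*$. So the extreme points form one $U_0(A)$-orbit.

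For any factorial representation, the supports are exactly the factor summands of $A^{**}$ on which the momentum set has more than one point. Thus the momentum set determines the supports, $\rho_0$ and the orbits of the $D_l$. These determine $\pi$ up to multiplicity.

*Part 3.* Parts 1 and 2 give (i)⇒(ii)⇒(iii). Suppose $A$ is not of type I. By the Glimm–Sakai theorem [Sa, §4.6], some representation of $A$ generates a factor $M$ not of type I.

Let $\ell$ and $r$ be the left and right actions of $M$ in its standard form $L^2(M)$. On $X=L^2(M)\otimes L^2(M)$, write $\ell_j,r_j$ for the actions on factor $j$, and $\Phi$ for the flip. Define $(2,2)$-modules $K_\pm$ on $X\oplus X$ by
$$\alpha_1=\ell_1\oplus\ell_1,\quad\alpha_2=\ell_2\oplus\ell_2,\quad\alpha_3=r_1\oplus r_2,\quad\alpha_4=r_2\oplus r_1,$$
$$V_{(34)}(x,y)=(y,x),\qquad V_{(12)(34)}=\pm(\Phi\oplus\Phi).$$

Each copy of $X$ is irreducible under the $\alpha_i$. The two copies are inequivalent. Indeed, $\alpha_1(M)$ and $\alpha_3(M)$ generate a type I factor on the first copy. On the second they generate $M\bar\otimes M'$, which is not of type I.

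Hence an operator commuting with all $\alpha_i$ and with $V_{(34)}$ is scalar. It follows that $K_+$ and $K_-$ are irreducible and inequivalent. They are also regular.

By Theorem A, $T(K_+)$ and $T(K_-)$ are inequivalent irreducible representations of $U_0(A)$. By Lemma 8, both have momentum set $2S-2S$. So (iii) fails. ∎

## 6. Arbitrary representations and the full unitary group

### Proof of Theorem C

First let $\rho$ be irreducible, and write it as in (10).

Consider a tensor factor of $F$ with highest weight $\lambda_1\ge\dots\ge\lambda_m$, and put $c=\lambda_{\lceil m/2\rceil}$. After twisting by $\det^{-c}$, it embeds in a mixed tensor power of $\mathbb C^m$ of total degree $\sum_r|\lambda_r-c|$. This number is the value of $\lambda$ on the traceless contraction $\operatorname{diag}(1,\dots,1,-1,\dots,-1)$, with a zero inserted in the middle if $m$ is odd.

For $T(K)$, choose an element $\sum_r\pm E_{rr}\in M$ with signs $\omega_r$ for $r\le d$, and with equally many signs of each kind. It acts as $d$ on $W$.

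The sum of these elements over the summands of $A^{**}$ is a self-adjoint contraction $h$, annihilated by every trace. The sum of all the degrees is therefore an eigenvalue of $\rho(h)$, so it is at most $n$.

Absorb the determinant twists into the trace, obtaining a trace $\tau'$. Then $\rho-\tau'$ is a subrepresentation of a sum of at most $n$ commuting terms. Each term is a \*-homomorphism or the negative of a \*-antihomomorphism. Padding with zero maps gives the required form, and $\|\tau'\|\le\|\rho\|+n$.

For general $\rho$, let $D=C^*(\rho(A),1)$. Apply the irreducible case to $\kappa\circ\rho$, for $\kappa$ in a separating family of irreducible representations of $D$. The bounds are uniform, so we may take the direct sums $\tau,\phi_j,\psi_j$ of the resulting maps. Put $\tilde\rho=\tau+\sum_j(\phi_j-\psi_j)$.

Let $E$ be the unital C\*-algebra generated by the ranges of $\tau,\phi_j,\psi_j$, and let $E_0=C^*(\tilde\rho(A),1)\subset E$. Restriction to $\bigoplus_\kappa H_\kappa$ gives a \*-homomorphism $E_0\to D\subset B(H)$ that sends $\tilde\rho(a)$ to $\rho(a)$.

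Every representation of a C\*-subalgebra is contained in the restriction of a representation of the larger algebra [Di, 2.10.2]. Composing $\tau,\phi_j,\psi_j$ with such a representation of $E$ gives the required maps.

For sharpness, take the $n$-th tensor power representation for $A=B(\ell^2)$, which has $\|\rho\|=n$. Every tracial map on $A$ vanishes, and each $\phi_j-\psi_j$ is contractive. So at least $n$ terms are needed. ∎

Passing from $U_0(A)$ to $U(A)$ adds only a projective representation of the discrete group $U(A)/U_0(A)$.

**Corollary 9.** Every bounded factor representation $\pi$ of $U(A)$ has the form $\pi(u)=\pi_1(u)\eta(u)$. Here $\pi_1=F\otimes T(K)$ is as in Theorem A, and $\eta$ is a representation that commutes with $\pi_1$ and is scalar on $U_0(A)$.

*Proof.* Let $N=\pi(U_0(A))''$. Write $u\in U(A)$ as $e^{ih}$ with $h\in A^{**}_{sa}$. By (1), $e^{-i\rho(h)}\pi(u)\in N'$. So the centre of $N$ commutes with $\pi(U(A))$, and $N$ is a factor.

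Theorem A gives $\pi=\chi\otimes\pi_1$ on $U_0(A)$. Since $\pi_1(u)=e^{-i\tau(h)}e^{i\rho(h)}\in N$, we have $\eta(u):=\pi_1(u)^*\pi(u)\in N'$. Hence $\eta$ is a representation that commutes with $\pi_1$ and restricts to $\chi$. ∎
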